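\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Q}{\mathfrak{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\gldim}{gldim}

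\begin{document}
\title{Criteria for coherence of perfect closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian ring of prime characteristic, with perfect closure $R^\infty$. Shimomoto asked what characterizes the rings $R$ for which $R^\infty$ is coherent. We show, with no further hypothesis on $R$, that they are exactly the rings such that the weak dimension of $(R_\p)^\infty$ equals the height of $\p$ for every prime $\p$. For an affine domain over an uncountable field, the single equality $\wdim R^\infty=\dim R$ suffices. When the residue fields are uncountable, we deduce that coherence of the perfect closure ascends along every regular homomorphism, and hence to polynomial rings and to completions of excellent local rings. For a variety over a perfect field, we also show that a uniform version of coherence is equivalent to the vanishing of local cohomology along the diagonal in degrees above the dimension.
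\end{abstract}

\maketitle

\section{Introduction}

The \emph{perfect closure} $R^\infty$ of a commutative Noetherian ring $R$ of prime characteristic $p$ is the direct limit of $R\to R\to\cdots$ under the Frobenius map. It is almost never Noetherian, but it may be \emph{coherent}, meaning that its finitely generated ideals are finitely presented. Following Shimomoto \cite{Sh}, one then calls $R$ \emph{$F$-coherent}. Regular rings are $F$-coherent by Kunz's theorem, and so is any Noetherian ring that has the same perfect closure as a regular ring. The condition has strong consequences. For instance, it forces tight closure to agree with Frobenius closure, and therefore to commute with localization.

The first problem posed in \cite{Sh} is to characterize the $F$-coherent rings. Answers are known for special classes. For complete local domains of dimension one, Asgharzadeh \cite{As2} showed that $R^\infty$ is coherent if and only if it is a valuation ring, and that all polynomial rings over $R^\infty$ are then coherent. He recently treated affine semigroup rings, and proved that within that class $F$-coherence is unchanged by completion \cite{As3}. The latter paper also restates coherence, for an arbitrary domain, as the stabilization of certain chains of colon ideals. Two natural candidates for a general answer have been ruled out. Simpson \cite{Si}, answering a question of Patankar \cite{Pa}, showed that it is not enough for $R^\infty$ to be a GCD domain, and \cite{As3} contains an $F$-coherent local ring whose perfect closure is not that of a regular ring.

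Our answer is homological. Write $\wdim$ and $\gldim$ for weak and global dimension. In contrast with the Auslander--Buchsbaum--Serre theorem, \emph{finiteness} of these numbers cannot be the right condition: by Bhatt and Scholze \cite[\S11]{BS}, they are finite for the perfect closure of any finitely generated algebra over a perfect field. What matters is their exact value.

\begin{thm}\label{thm:intro}
Let $R$ be a Noetherian ring of characteristic $p$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R$ is $F$-coherent.
\item $\wdim (R_\p)^\infty=\hgt\p$ for every $\p\in\Spec R$.
\item $\gldim (R_\p)^\infty\le\hgt\p+1$ for every $\p\in\Spec R$.
\item An $R^\infty$-module $M$ is flat if and only if $\depth_{R_\p}M_\p\ge\hgt\p$ for every $\p\in\Spec R$.
\end{enumerate}
\end{thm}

That $F$-coherence gives upper bounds of the kind in (b) and (c) was already known; see \cite[\S10]{As1} and \cite[\S5]{AS}. The new point is the converse. By a theorem of Chase, coherence amounts to the flatness of direct products, and we obtain that flatness from a criterion involving depth and associated primes.

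The paper is arranged as follows.

Section~\ref{sec:flat} contains the flatness criterion, Theorem~\ref{thm:flat}. It holds for an arbitrary algebra over a Noetherian ring of any characteristic.

In Section~\ref{sec:coh} we prove Theorem~\ref{thm:main}, which is Theorem~\ref{thm:intro} with a longer list of conditions. It shows in particular that $F$-coherence can be checked at each prime separately, and there modulo a system of parameters.

In Section~\ref{sec:spec} we pass from a prime to the primes just above it. Over an uncountable field this reduces the criterion for affine domains to the equality $\wdim R^\infty=\dim R$ (Theorem~\ref{thm:affine}). It also shows that $F$-coherence passes to polynomial rings when the residue fields are uncountable (Theorem~\ref{thm:poly}).

Section~\ref{sec:reg} extends this to all regular homomorphisms (Theorem~\ref{thm:ascent}), and so to completions. We have not been able to remove the cardinality hypothesis from these ascent results in general.

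Section~\ref{sec:diag} concerns a variety of dimension $d$ over any perfect field. Theorem~\ref{thm:diag} says that one fixed power of Frobenius produces all syzygies over $R^\infty$ if and only if the diagonal has cohomological dimension at most $d$, if and only if $R\otimes_kR$ is $F$-coherent.

\section{A flatness criterion}\label{sec:flat}

All rings are commutative. In this section $R$ is Noetherian and $A$ is any $R$-algebra. For an ideal $\fa$ of $R$, a module is \emph{$\fa$-torsion} if each of its elements is killed by a power of $\fa$. If $(R,\m)$ is local, we set $\depth_RM=\inf\{i\mid H^i_\m(M)\ne0\}$, where $\inf\emptyset=\infty$. We write $K(z;M)$ for the Koszul complex on a sequence $z$, and $H_j(z;M)$ for its homology. We need the usual descriptions of depth for modules that may not be finitely generated.

\begin{thm}[{\cite[\S2]{FI}}]\label{thm:depth}
Let $\fa$ be generated by $z=z_1,\dots,z_r$, and let $M$ be any $R$-module. The following four numbers are equal:
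\begin{gather*}
\inf\{i\mid \Ext^i_R(R/\fa,M)\ne0\},\qquad \inf\{i\mid H^i_\fa(M)\ne0\},\\
r-\sup\{j\mid H_j(z;M)\ne0\},\qquad \inf\{\depth_{R_\p}M_\p\mid \p\supseteq\fa\}.
\end{gather*}
\end{thm}

\begin{defn}
An $R$-module $M$ is \emph{weakly Cohen--Macaulay} if $\depth_{R_\p}M_\p\ge\hgt\p$ for all $\p\in\Spec R$. For $\p\in\Spec R$, we put
\[
w_A(\p):=\sup\{i\mid \Tor_i^{A_\p}(M,N)\ne0\text{ for some $\p$-torsion $A_\p$-modules }M,N\}.
\]
\end{defn}

Clearly $w_A(\p)\le\wdim A_\p$. By Theorem~\ref{thm:depth}, $M$ is weakly Cohen--Macaulay if and only if $\Ext^i_R(R/\p,M)=0$ for all $\p$ and all $i<\hgt\p$. Hence weakly Cohen--Macaulay modules are closed under direct products and filtered direct limits.

\begin{lemma}\label{lem:ss}
Let $\fa$ be an ideal of $R$, and let $M$ and $N$ be $A$-modules, with $N$ $\fa$-torsion. There is a convergent spectral sequence
\[
\Tor_a^A(H^b_\fa(M),N)\Longrightarrow\Tor^A_{a-b}(M,N).
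\]
\end{lemma}

\begin{proof}
Let $C$ be the extended \v Cech complex on a finite generating set of $\fa$. It is a bounded complex of flat $R$-modules, and $C\otimes_RN=N$. Thus $M\otimes^{\mathbf L}_AN\simeq(C\otimes_RM)\otimes^{\mathbf L}_AN$, and $C\otimes_RM$ is a bounded complex with cohomology $H^b_\fa(M)$.
\end{proof}

The next bound resembles Chouinard's formula \cite{Cho} for modules of finite flat dimension over a Noetherian ring. As in the proof of \cite[Theorem 2.2]{EY}, we kill a Tor module by showing that it embeds in a localization which vanishes.

\begin{thm}\label{thm:flat}
Let $M$ be an $A$-module and $n\ge0$ an integer. If
\[
\depth_{R_\p}M_\p\ge w_A(\p)-n\qquad\text{for every }\p\in\Spec R,
\]
then $\fd_AM\le n$.
\end{thm}

\begin{proof}
Suppose not. Consider the ideals $\fa$ of $R$ for which there are an $\fa$-torsion $A$-module $N$ and an integer $i>n$ with $\Tor_i^A(M,N)\ne0$. The zero ideal is one of them. Let $\fa$ be maximal among them, choose such $N$ and $i$, and put $L=\Tor_i^A(M,N)$.

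Let $x\in R\setminus\fa$. Let $N'$, $\overline N$ and $N''$ be the kernel, image and cokernel of $N\to N_x$. The modules $N'$ and $N''$ are $(\fa+xR)$-torsion, so $\Tor_i^A(M,N')=0=\Tor_{i+1}^A(M,N'')$. Hence both maps
\[
L\longrightarrow\Tor_i^A(M,\overline N)\longrightarrow\Tor_i^A(M,N_x)=L_x
\]
are injective, and $x$ is a nonzerodivisor on $L$.

Now take $\p\in\Ass_RL$. By what we just showed, $\p\subseteq\fa$. In particular $N$ is $\p$-torsion, and
\[
0\ne L_\p=\Tor_i^{A_\p}(M_\p,N_\p).
\]
By Lemma~\ref{lem:ss}, $\Tor_a^{A_\p}(H^b_\p(M_\p),N_\p)\ne0$ for some $a,b$ with $a-b=i$. Then $a\le w_A(\p)$ and $b\ge\depth_{R_\p}M_\p$. This gives $i\le n$, a contradiction.
\end{proof}

We collect the standard facts about coherence that we will use. A module is \emph{coherent} if it is finitely generated and its finitely generated submodules are finitely presented. A ring is \emph{stably coherent} if all polynomial rings over it in finitely many variables are coherent.

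\begin{prop}[{\cite[Chapter 2]{Gl}}]\label{pr:coh}
\begin{enumerate}
\item \textup{(Chase \cite{Cha})} A ring $A$ is coherent if and only if every direct product of copies of $A$ is flat.
\item Coherence passes to localizations and to algebras that are finitely presented as modules.
\item A filtered direct limit of coherent rings along flat maps is coherent.
\item Coherence descends along faithfully flat ring maps.
\item An extension of coherent modules is coherent.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor:coh}
Suppose that $A$ is weakly Cohen--Macaulay over $R$ and that $w_A(\p)\le\hgt\p$ for every $\p\in\Spec R$. Then an $A$-module is flat if and only if it is weakly Cohen--Macaulay over $R$, and $A$ is coherent.
\end{cor}

\begin{proof}
Flat modules are filtered direct limits of finite free modules, so they are weakly Cohen--Macaulay. The converse is Theorem~\ref{thm:flat} with $n=0$. Products of copies of $A$ are weakly Cohen--Macaulay, hence flat, and Chase's theorem applies.
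\end{proof}

\section{Coherence criteria}\label{sec:coh}

From now on $R$ is Noetherian of characteristic $p$, and we write $P=R^\infty$ and $w=w_P$. The map $\Spec P\to\Spec R$ is a homeomorphism, and $P_\p=(R_\p)^\infty$ is a local ring. Let $R_e=(R_{\mathrm{red}})^{1/p^e}$. Then $P$ is the union of the Noetherian subrings $R_0\subseteq R_1\subseteq\cdots$.

We first recall a resolution that goes back to Aberbach and Hochster \cite{AH}; see also \cite[Lemma 3.16]{BS}. For a sequence $f=f_1,\dots,f_r$, write $f^a$ for $f_1^a,\dots,f_r^a$. For $a\ge b>0$, let
\[
\kappa_{a,b}\colon K(f^a)\to K(f^b)
\]
be the usual map of Koszul complexes, which multiplies the $j$th exterior generator by $f_j^{a-b}$. In a perfect ring the exponents may lie in $\mathbb Z[1/p]$.

\begin{lemma}\label{lem:koszul}
Let $B$ be a perfect ring and $f=f_1,\dots,f_r\in B$. Then $\varinjlim_eK(f^{1/p^e};B)$ is a flat resolution of $B/\sqrt{fB}$. In particular, if $R$ is local, the residue field of $P$ has flat dimension at most $\dim R$.
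\end{lemma}

\begin{proof}
Let $r=1$. If $bf^{1/p^e}=0$, then $bf^{\varepsilon}=0$ for all $\varepsilon>0$ in $\mathbb Z[1/p]$, since $B$ is reduced. So the limit complex is the inclusion into $B$ of the ideal generated by all $f^{1/p^e}$. The quotient by this ideal is perfect, so the ideal is $\sqrt{fB}$. For general $r$, the limit complex is the tensor product of those for the $f_j$. It is therefore quasi-isomorphic to the limit complex for $f_2,\dots,f_r$ over the perfect ring $B/\sqrt{f_1B}$, and we conclude by induction. For the last statement, take $f$ to be a system of parameters.
\end{proof}

\begin{lemma}\label{lem:fd}
Let $(R,\m)$ be local of dimension $d$. Let $z$ be a finite, possibly empty, sequence in $\m$. Suppose that $H_j(z;P)=0$ for $j>0$ and that $P/zP$ is coherent. Then every $zR$-torsion $P$-module has flat dimension at most $d$.
\end{lemma}

\begin{proof}
Say that a $P$-module is of type $FP_n$ if it has a free resolution that is finitely generated in degrees at most $n$. The Koszul complex shows that $P/zP$ is of type $FP_n$ for all $n$. Any finitely presented $P/zP$-module $N$ fits in an exact sequence
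\[
0\to N'\to(P/zP)^a\to N\to0,
\]
where $N'$ is again finitely presented over $P/zP$, by coherence. If $N'$ is of type $FP_{n-1}$ over $P$, then $N$ is of type $FP_n$ \cite[Theorem 2.1.2]{Gl}. By induction, every such $N$ is of type $FP_n$ for all $n$.

So $N$ has a finitely presented $d$th syzygy $Z$ over $P$. If $\ell$ is the residue field of $P$, then $\Tor_1^P(Z,\ell)=\Tor^P_{d+1}(N,\ell)=0$ by Lemma~\ref{lem:koszul}. Hence $Z$ is free and $\fd_PN\le d$.

Taking direct limits gives the same bound for all $P/zP$-modules. Taking extensions gives it for modules killed by a power of $zR$, and every $zR$-torsion module is a directed union of these.
\end{proof}

For perfect closures, the depth hypothesis of Corollary~\ref{cor:coh} follows from the hypothesis on Tor.

\begin{lemma}\label{lem:cm}
Let $(R,\m)$ be local of dimension $d$. Then $w(\m)\ge d$. If $w(\m)=d$, then $\depth_RP\ge d$.
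\end{lemma}

\begin{proof}
Assume $w(\m)\le d$, and let $y$ be a system of parameters. It suffices to show that $H_j(y;P)=0$ for $j>0$. Indeed, then $\depth_RP\ge d$ by Theorem~\ref{thm:depth}, and $\Tor_d^P(P/yP,P/yP)\cong P/yP\ne0$.

Choose a prime $\q$ of $\widehat R$ with $\dim\widehat R/\q=d$, and let $C$ be the absolute integral closure of $\widehat R/\q$. It is perfect, hence a $P$-algebra, and $\m C\ne C$. By the theorem of Hochster and Huneke \cite{HH}, $y$ is a regular sequence on $C$. Thus $H^b_\m(C)=0$ for $b\ne d$. For an $\m$-torsion $P$-module $N$ and $i>0$, Lemma~\ref{lem:ss} now gives
\[
\Tor_i^P(C,N)\cong\Tor^P_{i+d}(H^d_\m(C),N)=0.
\]
So $C\otimes_P-$ is exact on $\m$-torsion modules. Moreover, the spectral sequence $\Tor_a^P(C,H_j(y;P))\Rightarrow H_{a+j}(y;C)$ collapses, so that
\[
C\otimes_PH_j(y;P)\cong H_j(y;C)=0\qquad(j>0).
\]
If $H_j(y;P)\ne0$ for some $j>0$, it contains a copy of $P/J$ for a proper ideal $J$, and exactness gives $C/JC=0$. This is impossible, because $J\subseteq\sqrt{\m P}$ and $\m C\ne C$.
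\end{proof}

\begin{lemma}\label{lem:count}
Let $L$ be a countably generated $P$-module. Then every submodule of $L$ is countably generated, and $\Ass_RL$ is countable.
\end{lemma}

\begin{proof}
Let $u_0,u_1,\dots$ generate $L$, and put $L_e=R_eu_0+\dots+R_eu_e$. Then $L=\bigcup_eL_e$, and $L_e$ is a Noetherian $R_e$-module. A submodule $L'$ is the union of the finitely generated $R_e$-modules $L'\cap L_e$. Also $\Ass_RL=\bigcup_e\Ass_RL_e$. Since $R_e$ is Noetherian, $\Ass_RL_e$ consists of the contractions of the primes in $\Ass_{R_e}L_e$ (a result of Yassemi; see \cite[Proposition 3.1]{EY}). It is therefore finite.
\end{proof}

\begin{lemma}\label{lem:gldim}
We have $\gldim P\le\wdim P+1$. If $R$ is local of dimension $d$ and $\gldim P\le d+1$, then $\wdim P\le d$.
\end{lemma}

\begin{proof}
The first statement is Jensen's theorem \cite{Je} on rings all of whose ideals are countably generated, which applies by Lemma~\ref{lem:count}.

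For the second, let $N$ be a $d$th syzygy of an arbitrary $P$-module. Projective modules over the local ring $P$ are free, so there is an exact sequence $0\to G_1\to G_0\to N\to0$ with $G_0$ and $G_1$ free. Let $\ell$ be the residue field of $P$. By Lemma~\ref{lem:koszul} we have $\Tor_1^P(N,\ell)=0$, so $G_1\otimes\ell\to G_0\otimes\ell$ is injective. Hence the span of any finite subset of a basis of $G_1$ maps isomorphically onto a direct summand of $G_0$. So $N$ is a direct limit of projective modules, and is flat.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be a Noetherian ring of characteristic $p$, and let $P=R^\infty$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $P$ is coherent.
\item $P_\p$ is coherent for every $\p\in\Spec R$.
\item $\wdim P_\p=\hgt\p$ for every $\p\in\Spec R$.
\item $\gldim P_\p\le\hgt\p+1$ for every $\p\in\Spec R$.
\item $w(\p)\le\hgt\p$ for every $\p\in\Spec R$.
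\item Each $R_\p$ has a system of parameters $y$ such that $H_j(y;P_\p)=0$ for $j>0$ and $P_\p/yP_\p$ is coherent.
\item A $P$-module is flat if and only if it is weakly Cohen--Macaulay over $R$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\implies$ (b): Coherence localizes.

(b) $\implies$ (c): Lemma~\ref{lem:fd}, with the empty sequence, gives $\wdim P_\p\le\hgt\p$. Lemma~\ref{lem:cm} gives the opposite inequality.

(c) $\iff$ (d): This follows from Lemmas~\ref{lem:gldim} and~\ref{lem:cm}.

(c) $\implies$ (e): We have $w(\p)\le\wdim P_\p$.

(e) $\implies$ (g): By Lemma~\ref{lem:cm}, applied to each $R_\p$, the module $P$ is weakly Cohen--Macaulay. Now use Corollary~\ref{cor:coh}.

(g) $\implies$ (a): Since $P$ is flat over itself, it is weakly Cohen--Macaulay. So is every product of copies of $P$, and these products are therefore flat. Chase's theorem shows that $P$ is coherent.

[(b) and (e)] $\implies$ (f): By Lemma~\ref{lem:cm}, Theorem~\ref{thm:depth} and Proposition~\ref{pr:coh}(2), any system of parameters will do.

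(f) $\implies$ (e): Apply Lemma~\ref{lem:fd} to $R_\p$ and $y$.
\end{proof}

\begin{cor}\label{cor:isolated}
Let $(R,\m)$ be local, and suppose that $R_\p$ is $F$-coherent for all $\p\ne\m$, as is the case for an isolated singularity. Then $R$ is $F$-coherent if and only if $\wdim R^\infty=\dim R$.
\end{cor}

\begin{proof}
Condition (c) of the theorem already holds at all $\p\ne\m$.
\end{proof}

\begin{cor}
Let $x\in R$ lie in no minimal prime. Then $P$ is coherent if and only if $P[1/x]$ and $P/xP$ are both coherent.
\end{cor}

\begin{proof}
Necessity is Proposition~\ref{pr:coh}(2). For sufficiency, note that $x$ is a nonzerodivisor on the reduced ring $P$. Condition (e) follows from Lemma~\ref{lem:fd}, using the sequence $x$ if $x\in\p$ and the empty sequence otherwise.
\end{proof}

Depth alone does not decide coherence.

\begin{example}
Let $k$ be a perfect field and $R=k[\![x,y,z]\!]/(xy-z^n)$ with $n\ge2$. Each $R_e$ is a maximal Cohen--Macaulay $R$-module, so $P$ is weakly Cohen--Macaulay for every $n$. However, $R$ is $F$-coherent exactly when $n$ is a power of $p$ \cite[\S3]{As3}. By Corollary~\ref{cor:isolated} and Lemma~\ref{lem:cm}, $\wdim P=2$ for those $n$, while $\wdim P\ge3$ for all others.
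\end{example}

\section{Specialization and polynomial extensions}\label{sec:spec}

We say that a prime $\q$ \emph{covers} $\p$ if $\q\supsetneq\p$ and no prime lies strictly between them. The next result rests on avoiding countably many primes. This device is familiar from Murthy's proof that weak $F$-regularity localizes for affine algebras over an uncountable field.

\begin{prop}\label{pr:spec}
Let $\p\in\Spec R$, and let $n$ be an integer with $w(\p)\ge n$. Then $w(\q)\ge n+1$ for all but countably many primes $\q$ that cover $\p$.
\end{prop}

\begin{proof}
Choose $i\ge n$ and $\p$-torsion $P_\p$-modules $M_0$ and $N_0$ such that
\[
\Tor_i^P(M_0,N_0)=\Tor_i^{P_\p}(M_0,N_0)\ne0.
\]
A nonzero element of this module comes from some $\tau\in L:=\Tor_i^P(M,N)$, where $M\subseteq M_0$ and $N\subseteq N_0$ are finitely generated $P$-submodules. Then $\tau$ is nonzero in $L_\p$. The modules $M$, $N$ and $L$ are $\p$-torsion, and elements of $R\setminus\p$ are nonzerodivisors on $M$ and $N$.

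By Lemma~\ref{lem:count}, $M$ has a resolution by countably generated free modules. The same lemma then shows that $L$ is countably generated and that $\Ass_R(L/P\tau)$ is countable. Let $\q$ cover $\p$, with $\q\notin\Ass_R(L/P\tau)$, and choose $x\in\q\setminus\p$. The only possible associated prime of $(L/P\tau)_\q$ is $\p R_\q$, so $x$ is a nonzerodivisor on this module.

We claim that $\tau\notin xL_\q$. If $\tau=x\tau'$ in $L_\q$, then $\tau'\in P_\q\tau$ by the preceding paragraph. So $(1-xa)\tau=0$ for some $a\in P_\q$. As $1-xa$ is a unit, $\tau=0$ in $L_\q$, and hence in $L_\p$. This contradiction proves the claim.

Since $x$ is a nonzerodivisor on $N$, the nonzero module $L_\q/xL_\q$ embeds in $\Tor_i^P(M,N/xN)_\q$. The latter is killed by $x$, and $x$ is a nonzerodivisor on $M$. Hence the connecting map
\[
\Tor_{i+1}^P(M/xM,N/xN)_\q\longrightarrow\Tor_i^P(M,N/xN)_\q
\]
is surjective, and its source is nonzero. Both $(M/xM)_\q$ and $(N/xN)_\q$ are $\q$-torsion, so $w(\q)\ge i+1$.
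\end{proof}

\begin{thm}\label{thm:poly}
Let $R$ be $F$-coherent, and suppose that $R/\m$ is uncountable for every maximal ideal $\m$. Then $R[t_1,\dots,t_s]$ is $F$-coherent for all $s$, and $R^\infty$ is stably coherent.
\end{thm}

\begin{proof}
Every residue field $k(\p)$ of $R$ is uncountable, and the same is then true of $R[t]$. So for the first statement we may take $s=1$. Let
\[
B=R[t]^\infty=\bigcup_eP[t^{1/p^e}].
\]
Adjoining a variable raises weak dimension by at most one, and Tor commutes with direct limits of rings. Hence $\wdim B_\p\le\hgt\p+1$ for every $\p\in\Spec R$. In particular,
\begin{equation}\label{eq:poly}
w_B(\Q)\le\hgt\p+1\qquad\text{for every prime $\Q$ of $R[t]$ lying over $\p$.}
\end{equation}

If $\Q\ne\p R[t]$, then $\hgt\Q=\hgt\p+1$, so $w_B(\Q)\le\hgt\Q$. There are uncountably many such $\Q$, one for each monic irreducible polynomial over $k(\p)$, and they all cover $\p R[t]$. So \eqref{eq:poly} and Proposition~\ref{pr:spec} give
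\[
w_B(\p R[t])\le\hgt\p=\hgt\p R[t].
\]
By Theorem~\ref{thm:main}, $B$ is coherent.

Finally, $R[t_1,\dots,t_s]^\infty$ is free over $P[t_1,\dots,t_s]$, so the latter ring is coherent by descent.
\end{proof}

For affine algebras one no longer needs to localize.

\begin{thm}\label{thm:affine}
Let $R$ be a finitely generated algebra over an uncountable field $k$ of characteristic $p$, equidimensional of dimension $d$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R^\infty$ is coherent.
\item $R^\infty$ is stably coherent.
\item $\wdim R^\infty=d$.
\item $\gldim R^\infty\le d+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $\hgt\p=d-\dim R/\p$ for all $\p$, and that $\wdim P\ge d$ by Lemma~\ref{lem:cm}.

(a) $\iff$ (b): This is Theorem~\ref{thm:poly}.

(c) $\iff$ (d): Use Lemma~\ref{lem:gldim}, noting that global dimension does not increase under localization and that $\wdim P=\sup_\m\wdim P_\m$.

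(a) $\implies$ (c): This follows from Theorem~\ref{thm:main}.

(c) $\implies$ (a): If $P$ is not coherent, then by Theorem~\ref{thm:main} there is a prime $\p$ with $w(\p)>\hgt\p$. Choose $\p$ maximal with this property. Since $w(\p)\le d$, it is not a maximal ideal. Let $t$ be one of the variables in a Noether normalization of $R/\p$. The elements $t-c$ with $c\in k$ are nonzero, pairwise comaximal nonunits of $R/\p$. So uncountably many primes cover $\p$. By Proposition~\ref{pr:spec}, one of them satisfies $w(\q)\ge\hgt\p+2>\hgt\q$, contrary to the choice of $\p$.
\end{proof}

\section{Regular base change}\label{sec:reg}

A homomorphism of Noetherian rings is \emph{regular} if it is flat with geometrically regular fibers. We use the relative form of Kunz's theorem.

\begin{thm}[Radu \cite{Ra}, Andr\'e \cite{An}]\label{thm:RA}
Let $R\to S$ be a homomorphism of Noetherian rings of characteristic $p$, and let $F$ be the Frobenius map of $R$. Then $R\to S$ is regular if and only if the map $S\otimes_{R,F}R\to S$ given by $s\otimes r\mapsto s^pr$ is flat.
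\end{thm}

\begin{thm}\label{thm:ascent}
Let $R\to S$ be a regular homomorphism, with $R$ $F$-coherent. Suppose that for each $\q\in\Spec S$, with contraction $\p$, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $k(\p)$ is uncountable.
\item $(R_\p)^\infty$ is stably coherent.
\item $k(\q)$ is algebraic over $k(\p)$.
\end{enumerate}
Then $S$ is $F$-coherent.
\end{thm}

\begin{proof}
We check condition (f) of Theorem~\ref{thm:main} at $\q$. After localizing, we have a regular local map $(R,\m,K)\to(S,\n,L)$. By Theorem~\ref{thm:poly}, (i) implies (ii). So either $P$ is stably coherent or $L$ is algebraic over $K$.

Let $\iota_e\colon R\to P$ be the map $r\mapsto r^{1/p^e}$, and put $B_e=S\otimes_{R,\iota_e}P$. The map $B_e\to B_{e+1}$ given by $s\otimes a\mapsto s^p\otimes a$ is the base change along $\iota_{e+1}$ of the map in Theorem~\ref{thm:RA}, so it is flat. The direct limit of the $B_e$ is $S^\infty\otimes_PP=S^\infty$.

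Choose a system of parameters $y$ of $R$ with $H_j(y;P)=0$ for $j>0$. Let $x$ be a sequence in $S$ that lifts a regular system of parameters of $\overline S=S/\m S$. Then $z=(y,x)$ is a system of parameters of $S$. For every $q=p^e$, the sequence $x^q$ is $S$-regular and $S/x^qS$ is flat over $R$ \cite[Corollary to Theorem 22.5]{Mat}. It follows that
\[
K(z;B_0)\cong K(x;S)\otimes_RK(y;P)\simeq(S/xS)\otimes_RK(y;P)
\]
has no homology in positive degrees. By flatness, neither does $K(z;S^\infty)$.

It remains to see that $S^\infty/zS^\infty$ is coherent. By Proposition~\ref{pr:coh}(3), it suffices to treat each $B_e/zB_e$. The $e$th power of Frobenius on the factor $P$ is an isomorphism $B_e\to B_0$, and it identifies $B_e/zB_e$ with
\[
C:=(S/x^qS)\otimes_RA,\qquad\text{where }A=P/y^qP\text{ and }q=p^e.
\]

\smallskip
\noindent\textbf{Claim:} The ring $D:=C/\n C=L\otimes_K(P/\m P)$ is coherent.

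\begin{proof}[Proof of the Claim]
By Proposition~\ref{pr:coh}(3), we may replace $L$ by a finitely generated extension of $K$ inside it. Such a field is finite over some $K(t_1,\dots,t_s)$, where $s=0$ if $L$ is algebraic over $K$. The ring in question is then a finite free algebra over a localization of $P[t_1,\dots,t_s]/\m P[t_1,\dots,t_s]$. It is coherent by Proposition~\ref{pr:coh}(2).
\end{proof}

As $\n C$ is finitely generated, the Claim shows that every finitely presented $D$-module is a coherent $C$-module. The ring $A$ is coherent and is killed by a power of $\m$. So it has a finite filtration whose factors $G_i=\m^iA/\m^{i+1}A$ are finitely presented over $P/\m P$. Since $S/x^qS$ is $R$-flat, $C$ has a finite filtration with factors $(\overline S/x^q\overline S)\otimes_KG_i$. A composition series of $\overline S/x^q\overline S$ refines this to a finite filtration by ideals of $C$ with factors $L\otimes_KG_i$. These factors are finitely presented over $D$. By Proposition~\ref{pr:coh}(5), $C$ is coherent.
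\end{proof}

\begin{cor}
Let $R$ be a local ring of characteristic $p$ with geometrically regular formal fibers, for example an excellent local ring. Suppose that $R$ has an uncountable residue field or an isolated singularity. Then $R$ is $F$-coherent if and only if $\widehat R$ is.
\end{cor}

\begin{proof}
The map $R^\infty\to\widehat R^\infty$ is local and is a direct limit of flat maps. It is therefore faithfully flat, and coherence descends.

For the converse, we apply Theorem~\ref{thm:ascent} to $R\to\widehat R$. If the residue field is uncountable, (i) holds at every prime. In the case of an isolated singularity, (iii) holds at the maximal ideal. At any other prime $R_\p$ is regular, and (ii) follows from Kunz's theorem and Proposition~\ref{pr:coh}(3).
\end{proof}

\section{Uniformity and the diagonal}\label{sec:diag}

We begin by sharpening the bound in Lemma~\ref{lem:koszul}: the flat dimension of a perfect quotient is a cohomological dimension. For regular local rings, compare Lyubeznik's description of cohomological dimension in terms of Frobenius \cite{Ly}.

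Call a map $\varphi\colon C\to D$ of complexes of finite free modules \emph{null in degree $i$} if $\varphi_i=\partial h+h'\partial$ for some maps $h\colon C_i\to D_{i+1}$ and $h'\colon C_{i-1}\to D_i$. This is a matrix equation, so it is preserved by base change and by transposition. It implies that $H_i(\varphi\otimes N)=0$ for every module $N$.

\begin{lemma}\label{lem:null}
Let $C^{(0)}\to C^{(1)}\to\cdots$ be maps of complexes of finite free modules over a ring. If $\varinjlim_eH_i(C^{(e)}\otimes N)=0$ for every module $N$, then $C^{(0)}\to C^{(e)}$ is null in degree $i$ for some $e$.
\end{lemma}

\begin{proof}
Write $C=C^{(0)}$, and let $N=\coker(\partial^*\colon C_{i-1}^*\to C_i^*)$. For a finite free module $G$, we have
\[
G\otimes N=\Hom(C_i,G)/\Hom(C_{i-1},G)\partial.
\]
The class of the identity of $C_i$ is a cycle of $C\otimes N$. It becomes a boundary under some $\varphi\colon C\to C^{(e)}$, and this says exactly that $\varphi_i=\partial h+h'\partial$.
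\end{proof}

\begin{prop}\label{pr:cd}
Let $T$ be a Noetherian ring of characteristic $p$, let $I$ be an ideal of $T$, let $B=T^\infty$, and let $i\ge0$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $H^i_I(N)=0$ for every $T$-module $N$.
\item $\Tor_i^B(B/\sqrt{IB},N)=0$ for every $B$-module $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be a finite sequence generating $I$. We show that both conditions are equivalent to the following one:
\begin{enumerate}
\item[($*$)] For some powers $a\ge b\ge1$ of $p$, the map $\kappa_{a,b}\colon K(f^a;T)\to K(f^b;T)$ is null in degree $i$.
\end{enumerate}
We use the formulas
\begin{align*}
H^i_I(N)&=\varinjlim_eH^i\bigl(\Hom_T(K(f^{p^e};T),N)\bigr),\\
\Tor_i^B(B/\sqrt{IB},N)&=\varinjlim_eH_i(f^{1/p^e};N),
\end{align*}
of which the second is Lemma~\ref{lem:koszul}.

($*$) $\implies$ (a) and (b): Base change along Frobenius shows that $\kappa_{ap^e,bp^e}$ is null in degree $i$ for all $e\ge0$. This gives (a). Over $B$ the Frobenius map is invertible, so the same holds there for $e<0$. This gives (b).

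(a) $\implies$ ($*$): Apply Lemma~\ref{lem:null} to the duals of the complexes $K(f^{p^e};T)$, and transpose.

(b) $\implies$ ($*$): By Lemma~\ref{lem:null}, some $\kappa_{1,1/q}$ is null in degree $i$ over $B$. The corresponding matrix equation holds at a finite stage $e$ of the direct system defining $B$, and we may take $p^e\ge q$. At that stage $f$ and $f^{1/q}$ are represented by $f^{p^e}$ and $f^{p^e/q}$. So $\kappa_{p^e,p^e/q}$ is null in degree $i$ over $T$.
\end{proof}

Recall that for an algebra $A$ over a field $k$ and $A$-modules $M$ and $N$, there are isomorphisms
\begin{equation}\label{eq:diag}
\Tor_i^A(M,N)\cong\Tor_i^{A\otimes_kA}(A,M\otimes_kN),
\end{equation}
which are natural in $A$, $M$ and $N$ \cite[Chapter IX, \S4]{CE}.

For reduced $R$, coherence of $P$ says that the kernel over $P$ of each matrix over $R$ is generated by vectors with entries in some $R_e$. Condition (c) below asks that $e$ not depend on the matrix.

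\begin{thm}\label{thm:diag}
Let $k$ be a perfect field of characteristic $p$, and let $R$ be a reduced finitely generated $k$-algebra, equidimensional of dimension $d$. Let $\Delta$ be the kernel of the multiplication map $R\otimes_kR\to R$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R\otimes_kR$ is $F$-coherent.
\item $H^i_\Delta(R\otimes_kR)=0$ for all $i>d$.
\item There is an $e$ such that, for every matrix $\alpha$ over $R$, the $R^\infty$-module $\ker(\alpha\otimes R^\infty)$ is generated by $\ker(\alpha\otimes R^{1/p^e})$.
\end{enumerate}
When these conditions hold, $R^\infty$ is stably coherent, whatever the cardinality of $k$.
\end{thm}

\begin{proof}
Put $T_j=R_j\otimes_kR_j$, $T=T_0$ and $B=P\otimes_kP=\bigcup_jT_j$. Since $k$ is perfect, each $T_j$ is reduced and Noetherian, $B=T^\infty$, and $B/\sqrt{\Delta B}=P$. The ring $T$ is equidimensional of dimension $2d$. Condition (b) is equivalent to the vanishing of $H^i_\Delta(N)$ for all $T$-modules $N$ and all $i>d$. So by Proposition~\ref{pr:cd}, it is equivalent to
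\begin{equation}\label{eq:fd}
\fd_BP\le d.
\end{equation}

(a) $\implies$ (b): The map $P\to B$ is faithfully flat, so $P$ is coherent. By Theorem~\ref{thm:main}, it is weakly Cohen--Macaulay over $R$. Let $\Q\in\Spec T$. If $\Q\not\supseteq\Delta$, then $P_\Q=0$. Otherwise $\p=\Q/\Delta$ is a prime of $R$ with $\hgt\Q=\hgt\p+d$. Applying Theorem~\ref{thm:main} to $T$, we get
\[
\depth_{T_\Q}P_\Q=\depth_{R_\p}P_\p\ge\hgt\Q-d\ge w_B(\Q)-d.
\]
Theorem~\ref{thm:flat} now gives \eqref{eq:fd}.

(b) $\implies$ (c): Let $K$ be an uncountable perfect field containing $k$. The bound \eqref{eq:fd} survives base change to $K$. So by \eqref{eq:diag}, the ring $(R\otimes_kK)^\infty=P\otimes_kK$ has weak dimension at most $d$, and hence exactly $d$. It is stably coherent by Theorem~\ref{thm:affine}, and so is $P$, by descent. This proves the last statement of the theorem. It also shows that $P$ is weakly Cohen--Macaulay over $R$.

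Let $A=k[y_1,\dots,y_d]\subseteq R$ be a Noether normalization. Primes of $R$ have the same height as their contractions to $A$, so $P$ is weakly Cohen--Macaulay over $A$ by Theorem~\ref{thm:depth}. Corollary~\ref{cor:coh}, applied to the regular ring $A$ as an algebra over itself, shows that $P$ is flat over $A$.

Suppose that (c) fails. For each $e$, choose a matrix $\alpha_e$ for which it fails, and put $M_e=\coker\alpha_e$ and $N_e=M_e\otimes_RR_e$. The natural map $\Tor_1^R(P,M_e)\to\Tor_1^{R_e}(P,N_e)$ is the surjection
\[
\frac{\ker(\alpha_e\otimes P)}{P\cdot\ker\alpha_e}\longrightarrow\frac{\ker(\alpha_e\otimes P)}{P\cdot\ker(\alpha_e\otimes R_e)}\ne0.
\]
It factors through $\Tor_1^{R_j}(P,N_e)$ for $0\le j\le e$. So there is an element $\tau_e\in\Tor_1^R(P,N_e)$ whose image in $\Tor_1^{R_j}(P,N_e)$ is nonzero for all $j\le e$.

Let $X_e=P\otimes_kN_e$, which is a $T_e$-module, and put
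\[
X=\varinjlim_n\prod_{e\ge n}X_e.
\]
Every $T_j$ acts on $X$, so $X$ is a $B$-module. Since $R_j$ is a finite module over the Noetherian ring $T_j$, the functor $\Tor_1^{T_j}(R_j,-)$ commutes with products. Together with \eqref{eq:diag}, this gives
\[
\Tor_1^{T_j}(R_j,X)\cong\varinjlim_{n\ge j}\prod_{e\ge n}\Tor_1^{R_j}(P,N_e).
\]
The family $(\tau_e)$ has nonzero image in each of these modules. Hence
\[
\Tor_1^B(P,X)=\varinjlim_j\Tor_1^{T_j}(R_j,X)\ne0.
\]

On the other hand, let $z_i=y_i\otimes1-1\otimes y_i\in\Delta$ for $1\le i\le d$. For $j>0$ we have $H_j(z;X_e)\cong\Tor_j^A(P,N_e)=0$. Koszul homology commutes with products and direct limits, so $H_j(z;X)=0$ for $j>0$. Thus $H^b_{zT}(X)=0$ for $b\ne d$. As $z$ kills $P$, Lemma~\ref{lem:ss} and \eqref{eq:fd} give
\[
\Tor_1^B(P,X)\cong\Tor_{d+1}^B(P,H^d_{zT}(X))=0,
\]
a contradiction.

(c) $\implies$ (a): An element of a free module involves only finitely many basis vectors, so (c) also holds for maps between free $R$-modules of arbitrary rank. Let $\alpha$ be a matrix over $T$. For rings $C$ and $C'$ between $R$ and $P$, let $Z(C,C')$ be the kernel of $\alpha$ over $C\otimes_kC'$.

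The ring $R\otimes_kP$ is free over its first factor, so (c) shows that $Z(P,P)$ is generated by $Z(R_e,P)$. The ring $R_e\otimes_kR$ is free over its second factor, so $Z(R_e,P)$ is in turn generated by $Z(R_e,R_e)$. The last module is finitely generated over $T_e$. Thus $\ker(\alpha\otimes B)$ is finitely generated. Any matrix over $B$ is carried to a matrix over $T$ by a power of the Frobenius automorphism, so $B$ is coherent.
\end{proof}

\begin{rmk*}
Two questions remain open. We do not know whether $R[t]$ is $F$-coherent whenever $R$ is, if $R$ has a countable residue field. By Theorem~\ref{thm:ascent}, a positive answer would give ascent along all regular homomorphisms. Nor do we know whether, in the setting of Theorem~\ref{thm:diag}, $F$-coherence of $R$ implies that of $R\otimes_kR$. If it does, then the vanishing of $H^i_\Delta(R\otimes_kR)$ for $i>d$ characterizes the $F$-coherent varieties themselves.
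\end{rmk*}

\end{document}
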